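\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Exact Rate of Convergence to the Limiting Distribution
of the Binary GCD Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
In this article, we determine how fast the distribution functions $g_n$ of
Brent's model of the binary gcd algorithm approach their limit $g_\infty$. Maze
proved that they converge, and Morris that they do so at some exponential rate.
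Computations of Brent suggested the rate $0.1948$. We show that
$g_n=g_\infty+\theta^n\psi+O(0.337^n)$ uniformly on $[0,1]$, where $\psi\ne0$
and $\theta$ is a real eigenvalue of the binary Euclidean operator with
$0.339<\theta<0.341$. The densities have the same expansion in the $L^1$-norm.
The eigenvalue $\theta$ comes from the very small log-periodic oscillations of
$g_n$ at the origin.\\

\noindent{\bf Subject Class:} Primary 68W40, 37C30. Secondary 11K50
\end{abstract}

\section{Introduction}

The greatest common divisor of two odd integers can be found by replacing the
larger one by the odd part of their difference until the two agree. This is the
{\it binary gcd algorithm}, and each pass is a subtract-and-shift cycle. Its
worst case is elementary, but its typical behavior is not, see
\cite[\S4.5.2]{knuth}.

In the model of R.~Brent \cite{brent}, the successive cycles shift by $k$ places
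with probability $2^{-k}$, independently. The probability $g_n(x)$ that the
ratio of the smaller number to the larger is at least $x$ after $n$ cycles is
then given by $g_0(x)=1-x$ and $g_{n+1}=F(g_n)$, where
$$
F(g)(x)=\sum_{k\ge1}2^{-k}\left(g\Big(\frac{x}{x+2^k}\Big)
-g\Big(\frac1{1+2^kx}\Big)\right).
$$
Equivalently, $g_n(x)=1-\int_0^xf_n$, where the probability densities $f_n$ are
the iterates of $f_0=1$ under the {\it binary Euclidean operator}
$$
B_2(f)(x)=\sum_{k\ge1}\left(\frac1{(x+2^k)^2}f\Big(\frac{x}{x+2^k}\Big)
+\frac1{(1+2^kx)^2}f\Big(\frac1{1+2^kx}\Big)\right).
$$

Brent conjectured that these sequences converge. G.~Maze \cite{maze} proved that
$g_n\to g_\infty$ uniformly and $g_n'\to g_\infty'$ in $L^1$, by a compactness
argument which gives no rate. B.~Vall\'ee \cite{vallee} had earlier obtained the
average cost of the algorithm from a different operator. The closest work to
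ours is that of I.~Morris \cite{morris}, who validated Brent's formula for the
average cost and showed that $B_2$ has a spectral gap on a Hardy space, with
essential spectral radius at most $\sqrt2/(4-\sqrt2)=0.546\ldots$ The
convergence is therefore exponential, but his theorem gives no value for the
rate.

For the classical Euclidean algorithm, the corresponding problem of Gauss was
solved by E.~Wirsing \cite{wirsing}, who found the exact rate $0.3036\ldots$ For
the binary algorithm, preliminary computations of Brent \cite{brent2}, quoted at
the end of \cite{maze}, indicated that the rate is governed by a pair of
eigenvalues $0.1735\pm0.0884i$, of modulus $0.1948$.

In this article, we prove the analogue of Wirsing's theorem, and the answer
differs from this prediction. Theorem \ref{main} states that
$$
g_n=g_\infty+\theta^n\psi+O(0.337^n),\qquad 0.339<\theta<0.341,\qquad
F(\psi)=\theta\psi\neq0 .
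$$
In particular $\|g_n-g_\infty\|_\infty$ is asymptotic to a positive multiple of
$\theta^n$, and the same holds for $\|g_n'-g_\infty'\|_1$. The cause is a
phenomenon noticed in 1997 by Brent and Knuth, and by Flajolet and Vall\'ee (see
\cite{brent2}): the expansion of $g_1$ at $0$ contains a periodic function of
$\log_2x$, of amplitude less than $10^{-11}$. Such oscillations die out more
slowly than the rest of the error.

We first pass to a dual operator and separate its periodic part. What remains is
a strong contraction. This reduces the study of $\sum z^nf_n(x)$ to a linear
system for a sequence of Fourier coefficients, which is very close to one that
can be solved. We locate its first two poles, and finally show that the second
one has a non-zero residue for Brent's initial function. The proof does not use
the results of \cite{maze,morris,vallee}. Apart from the evaluation of
constants, its numerical input consists of four inequalities for explicit
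elementary functions of one variable, namely (\ref{num1}) and (\ref{num2}).

We will use the notation
$$
L=\ln2,\quad \tau=\frac{2\pi}L=9.0647\ldots,\quad X=\frac{\pi\tau}4=7.1194\ldots,
\quad q=e^{-X}=8.09\ldots\cdot10^{-4}.
$$
For integers $m\ne0$ we put $\varpi_m=q^{-3(|m|-1)/2}$, so that
\begin{equation}\label{weights}
m^2q^{1-|m|}\le\varpi_m,\qquad
\sum_{m\ne0}\varpi_mq^{2|m|}=\frac{2q^2}{1-\sqrt q}<1.35\cdot10^{-6}.
\end{equation}
We write $e_0=1$ and $e_m(\rho)=\rho^{i\tau m}-1$ for $m\neq 0$. The letter $z$
denotes a complex number with $|z|<3$, and $\sigma=1-z/3$.

\section{A dual operator and its periodic part}

In this section, we express $\sum z^nf_n(x)$ through a periodic function and
find the equations satisfied by its coefficients. Given a function $N$, put
$u(r)=N(1+r)/(1+r)^2$ and
\begin{gather*}
\Lambda N(r)=r^2u(r)+u(1/r)=\frac{r^2}{(1+r)^2}\big(N(1+r)+N(1+1/r)\big),\\
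TN(\rho)=\sum_{k\ge1}\Lambda N(\rho/2^k),\qquad \Delta N(r)=N(2r)-N(r).
\end{gather*}
Thus $\Delta T=\Lambda$. Let $E_x(\rho)=\rho^2/(1+(\rho-1)x)^2$. The next lemma
is a dual form of the observation in \cite{maze} that $F$ preserves sums of
homographies.

\begin{lemma}
For $0<x\le1$ and $|z|<1/2$, the function $G=\sum_{n\geq0} z^nT^nE_x$ is
holomorphic and $O(|\rho|)$ over $\Re\rho>1/2$. It satisfies $G=E_x+zTG$ and
$G(1)=\sum z^nf_n(x)$.
\end{lemma}

\begin{proof}
If $|N(\rho)|\le|\rho|$ over this half-plane, then $|\Lambda N(r)|\le\sqrt2|r|$
for $\Re r>0$, so $|TN(\rho)|\le\sqrt2|\rho|$. This gives the convergence.
Applying $T$ in the variable $\rho\ge1$, or $B_2$ in the variable $x$, to
$E_x(\rho)$ gives the same result, namely
$\rho^2\sum_k\big((2^k+\rho x)^{-2}+(\rho+2^kx)^{-2}\big)$. All terms being
positive, the same holds for the iterates. It remains to note that $E_x(1)=1$.
\end{proof}

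The equation $\Delta M=\Lambda N$ has a second solution $T_0N=DN+KN$, where
$$
DN(\rho)=\sum_{k\ge1}\frac{\rho^2}{4^k}\,u\Big(\frac\rho{2^k}\Big),\qquad
KN(\rho)=u(0)\log_2\rho-\sum_{j\ge0}\Big(u\Big(\frac1{2^j\rho}\Big)-u(0)\Big)-C_N,
$$
and the constant $C_N$ is chosen so that $T_0N(2)=0$. Then
$T_0N(1)=-\Lambda N(1)=-N(2)/2$. Unlike $T$, the operator $T_0$ acts on
functions over $[1,2]$.

For $m\ne0$, $s=i\tau m$ and $1\le A\le2$, let
$$
I_m(H;A)=\int_A^\infty H(\rho)\rho^{-2}(\rho-A)^{s-1}d\rho,
$$
understood by analytic continuation from $0<\Re s<1$. The beta integral gives
\begin{equation}\label{beta}
I_m(\rho^{2-w};A)=A^{s-w}\,\Gamma(s)\Gamma(w-s)/\Gamma(w).
\end{equation}

\begin{lemma}
There are numbers $c_m$ with $\sum_{m\ne0}\varpi_m|c_m|<\infty$ such that
\begin{gather}
G=E_x+\sum_{m\in\mathbb Z}c_me_m+zT_0G,\label{split}\\
\sum_{n\ge0}z^nf_n(x)=1-\frac{2z}{(1+x)^2}+\Big(1-\frac z2\Big)c_0,\label{gen}
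\end{gather}
and $c_m=\frac zLI_m(G;1)$ for $m\ne0$.
\end{lemma}

\begin{proof}
The function $z(TG-T_0G)$ is holomorphic for $|\arg\rho|<\pi/2$ and invariant
under $\rho\mapsto2\rho$. Its Fourier coefficients are thus
$O(q^{(2-\delta)|m|})$ for every $\delta>0$, which gives (\ref{split}). Let $u$
be associated with $G$. Integrating against $\rho^{-s}d\rho/(L\rho)$ over
$[1,2]$ and unfolding the sums, we find
$$
c_m=\frac zL\Big(\int_1^\infty u(r)r^{s-1}dr+\int_0^1(u(r)-u(0))r^{s-1}dr
+\frac{u(0)}s\Big)=\frac zLI_m(G;1).
$$
Evaluating (\ref{split}) at $\rho=2$ and at $\rho=1$ gives (\ref{gen}).
\end{proof}

We now sum the iterates of $D$, in the spirit of Vall\'ee's grouping of the
cycles between two exchanges \cite{vallee}. Let $k_1,k_2,\ldots$ be independent
random variables, equal to $k\ge1$ with probability $3\cdot4^{-k}$, and let
$Y_n=\sum_{j=1}^n2^{-k_1-\cdots-k_j}$, with $Y_0=0$. Define a measure $\beta_z$
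in the variable $a\in[0,1[$ by
\begin{equation}\label{defb}
\beta_z(g)=\sigma\sum_{n\ge0}\Big(\frac z3\Big)^n\mathbb E\,g(Y_n)
=g(0)+\sum_{n\ge1}\Big(\frac z3\Big)^n\mathbb E\big(g(Y_n)-g(Y_{n-1})\big).
\end{equation}
Its total variation is at most $|\sigma|/(1-|z|/3)$, and it is a probability
measure if $z\ge0$. Since $Y_n$ increases with $n$, we have
\begin{equation}\label{mono}
|\beta_z(g)-g(0)|\le|g(1)-g(0)|\quad\mbox{for monotone }g.
\end{equation}
Separating the cases $k_1>1$ and $k_1=1$ gives
\begin{equation}\label{self}
\beta_z(g)=\frac{3\sigma}4g(0)+\frac14\beta_z\Big(g\Big(\frac a2\Big)\Big)
+\frac z4\beta_z\Big(g\Big(\frac{1+a}2\Big)\Big).
\end{equation}
For $r>1$ let $\kappa(r)=\beta_z(1/(r-a))$. This function is integrable near
$1$, locally uniformly in $z$, because $1-Y_n\ge2^{-n}$. By (\ref{mono}) and
(\ref{self}),
\begin{equation}\label{kappa}
\Big|\kappa(r)-\frac1r\Big|\le\frac1{r(r-1)},\qquad
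2\kappa(r)=\frac{3\sigma}{2r}+\kappa(2r)+z\kappa(2r-1).
\end{equation}
Finally, put
$$
\omega(\rho)=\frac1\rho\Big(\kappa(\rho)+z\kappa\Big(\frac1{\rho-1}\Big)\Big)
-\sigma\Big(1+\frac1{\rho^2}\Big),\qquad
J(N)=\int_1^2N(\rho)\omega(\rho)\frac{d\rho}\rho .
$$
For every continuous $N=O(\rho)$ over $[1,\infty[$, we have
\begin{equation}\label{Jid}
J(N)=\sigma\int_1^\infty\Delta N\,\frac{dr}{r^3}-\sigma\int_1^2N\,\frac{d\rho}\rho
-\int_1^\infty(\Delta N-z\Lambda N)\,\kappa\,\frac{dr}{r^2}.
\end{equation}
Indeed, write the right-hand side as an integral against
$N(\rho)\rho^{-2}d\rho$. The weight is $\rho\,\omega(\rho)$ for $\rho<2$. For
$\rho>2$ it is $3\sigma/\rho-2\kappa(\rho/2)+\kappa(\rho)+z\kappa(\rho-1)$,
which vanishes by (\ref{kappa}).

\begin{pr}\label{eqs}
For $|z|<1/2$ and $m\ne0$,
\begin{gather*}
J(G)=\int_1^\infty\Delta E_x(r)\Big(\frac\sigma r-\kappa(r)\Big)\frac{dr}{r^2}
-\sigma\int_1^2E_x\,\frac{d\rho}\rho,\\
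c_m=\frac z{L\sigma}\,\beta_z\Big(I_m\Big(E_x+\sum_nc_ne_n+zKG;\,1+a\Big)\Big).
\end{gather*}
\end{pr}

\begin{proof}
We have $\Delta G-z\Lambda G=\Delta E_x$. Since
$\Lambda G(1/r)=r^{-2}\Lambda G(r)$,
$$
z\int_1^\infty\Lambda G\,\frac{dr}{r^3}=z\int_0^1\Lambda G\,\frac{dr}r
=\int_1^2(G-E_x)\frac{d\rho}\rho,
$$
and the first equality follows from (\ref{Jid}). Next, $2^s=1$ implies
$I_m(DG;A)=\sum_k4^{-k}I_m(G;1+A/2^k)$. As $I_m(G;A)$ is bounded in $A$,
iteration gives $\sigma I_m(G;1)=\beta_z(I_m(G-zDG;1+a))$. We conclude with
(\ref{split}).
\end{proof}

\section{A contraction over a half-disc}

In this section, we invert $1-zT_0$ over the half-disc
$W=\{\Re\rho\ge1,\ |\rho-1|\le1\}$. We use the coordinate
$\zeta=\frac\tau2\ln\rho$, in which $[1,2]$ becomes $[0,\pi]$ and
$e_m=e^{2im\zeta}-1$, and we write $h=|\Im\zeta|$. For $|y|\le X$ let
$$
t=t(y)=\tan(y/\tau),\qquad\chi(y)=-\tau\ln\cos(y/\tau),\qquad
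\epsilon=\epsilon(h)=\chi(2h)/2 .
$$
Then $W$ is the region $h\le X/2$, $\epsilon\le\Re\zeta\le\pi-\epsilon$. The
Taylor coefficients of $t$ and $\chi$ are non-negative, $t(X)=1$ and
$\chi(X)=\pi$. Hence, for $y\geq0$,
$$
t\le y/X,\quad t\le(y+0.0054y^3)/\tau,\quad\chi\le0.062y^2,\quad\epsilon\le0.124h^2 .
$$
As $h^2\le1.11\sinh h$, we get $|\sin\zeta|^2\le1.02\sinh^2h$ on $\partial W$.
We will also use
\begin{equation}\label{num1}
h\int_0^\infty\frac{e^{-v}dv}{\sqrt{\sinh^2v+\sin^2\epsilon}}
=h\ln\Big(1+\frac1{\sin\epsilon(h)}\Big)\le2.5\qquad(0<h\le X/2).
\end{equation}
Numerically, this function has a local maximum $2.41\ldots$ near $h=1.5$, and
its largest value is $\pi^2/4$, at $h=X/2$.

For a function $\Phi$ over $[0,X]$, put
$$
[\Phi]_b=\sup_{y>0}\frac{|\Phi(y)|}{\cosh by-1},\qquad
\E(\Phi)=\frac1{2\pi}\int_0^X|\Phi(y)|\,t(y)\frac{\cosh y}{\sinh^3y}\,dy .
$$
Since $\int_0^\infty\frac{y\coth y}{1+\cosh y}dy=\frac{\pi^2}8+\frac12$ and
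$\int_0^\infty\frac{y^3dy}{\sinh y}=\frac{\pi^4}8$, we have
\begin{equation}\label{compare}
\E(\Phi)\le0.032[\Phi]_1,\qquad[\Phi]_2\le[\Phi]_1/4 .
\end{equation}
For a function $N$ over $W$, put
\begin{gather*}
\Phi_N(y)=N(1+e^{2iy/\tau})+N(1+e^{-2iy/\tau}),\qquad
\langle N\rangle=\int_{-1}^1|N(1+iv)|\frac{dv}{|v|},\\
\|N\|=\max\big([\Phi_N]_1,\ \langle N\rangle/500\big).
\end{gather*}
The two points in $\Phi_N(2h)$ are $\zeta=\pi-\epsilon\pm ih$. Let $\W_0$ be the
Banach space of continuous functions over $W$, holomorphic inside, for which
$\sup|N/\sin\zeta|+[\Phi_N]_1$ is finite. Let $\W$ be its direct sum with the
affine functions of $\rho$. It contains every function holomorphic near $W$.

On the segment $\rho=1+iv$, $0<v\leq1$, we have $dv/v\le\frac\pi2dh/h$. The
integral of $\sinh h/h$ is less than $7.3$ over $[0,X/2]$ and less than $106$
over $[0,X]$. The first value shows that
\begin{equation}\label{24}
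\langle N\rangle\le24\sup_W|N/\sin\zeta| .
\end{equation}

\begin{lemma}\label{em}
For $m\ne0$, we have $|e_m|\le2\varpi_me^h|\sin\zeta|$ over $W$,
$\langle e_m\rangle\le340\varpi_m$ and $\|e_m\|\le2.25\varpi_m$.
\end{lemma}

\begin{proof}
We have $|e_m|=2e^{-m\Im\zeta}|\sin m\zeta|$,
$|\sin m\zeta|\le|m|e^{(|m|-1)h}|\sin\zeta|$ and $e^{2h}\le1/q$. This gives the
first bound. It also gives
$|e_m(\rho)|+|e_m(\bar\rho)|\le2.02\varpi_m\sinh2h$ on $\partial W$, whence the
second. Finally $\Phi_{e_m}=2e^{-im\chi}\cosh my-2$ has modulus at most
$$
2(\cosh my-1)+2|m|\chi\le2.25(\cosh my-1)\le2.25\,m^2q^{1-|m|}(\cosh y-1).\qedhere
$$
\end{proof}

The next lemma is a truncated form of the Abel--Plana solution of a difference
equation, for which see \cite{norlund}. Let
$\Omega=\{1\le|\rho|\le2,\ \Re\rho\ge0\}$. In the coordinate $\zeta$, this is
the rectangle $0\le\Re\zeta\le\pi$, $h\le X$.

\begin{lemma}\label{plana}
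Let $M$ be continuous over $\Omega$ and holomorphic inside, with $M(1)=M(2)=0$.
Suppose that $\Delta M(r)=r^2(1+r)^{-2}\Phi(|y|)$ for $r=e^{2iy/\tau}$,
$|y|\le X$, where $[\Phi]_1<\infty$. Then $M=V+\sum_{m\ne0}d_me_m$ over $W$,
where
\begin{equation}\label{V}
V=-\frac1{8\pi}\int_0^X\Phi(y)\,
\frac{(1-t^2)\sin2\zeta+4t\coth y\,\sin^2\zeta}{\sinh^2y+\sin^2\zeta}\,dy
\end{equation}
and, for any constant $C$,
$$
\sum_{m\neq0}\varpi_m|d_m|\le2.2\cdot10^{-7}\int_{h=X}|M-C|\,|d\zeta| .
$$
\end{lemma}

\begin{proof}
Apply Cauchy's formula on the rectangle with the $\pi$-periodic kernel
$\cot(\xi-\zeta)-\cot\xi$. The points $\xi=0,\pi$ contribute nothing, since $M$
vanishes there. As $r^2/(1+r)^2=(1+it)^2/4$, the vertical sides give
\begin{equation}\label{V2}
V=\frac1{8\pi}\int_{-X}^X(1+it)^2\,\Phi(|y|)\,
\frac{\sin\zeta}{\sin(iy)\sin(iy-\zeta)}\,dy,
\end{equation}
which is (\ref{V}) after pairing $y$ with $-y$. On $\Im\xi=\pm X$ the kernel
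equals $\mp2i\sum_{m\ge1}e^{\pm2im\xi}e_{\mp m}$, and its integral against a
constant is zero. Hence $|d_m|+|d_{-m}|\le\pi^{-1}q^{2m}\int|M-C||d\zeta|$ for
$m\geq1$, and (\ref{weights}) applies.
\end{proof}

Over $[1,2]$, we write $N_\ev$ and $N_\od$ for the even and odd parts of $N$
under $\zeta\mapsto\pi-\zeta$, that is, under $\rho\mapsto2/\rho$.

\begin{lemma}\label{Vest}
The function $V$ satisfies
\begin{enumerate}
\item $|V_\ev|\le\E(\Phi)\sin^2\zeta$ and
$|V_\od|\le\frac1{8\pi}[\Phi]_1|\sin2\zeta|$ over $[1,2]$,
\item $|V|\le0.62[\Phi]_1|\sin\zeta|$ over $W$,
\item $[\Phi_V]_1\le\min\big(0.0725[\Phi]_1,\ 0.175[\Phi]_{3/2}\big)
+1.02\,\E(\Phi)+0.133[\Phi]_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is read off (\ref{V}), using $\int_0^\infty dy/(1+\cosh y)=1$.
For the others, assume $\Im\zeta=h$ and put $v=y-h$ and
$Q=(\sinh^2v+\sin^2\epsilon)^{1/2}$. In (\ref{V2}) we have $|1+it|^2\le2$,
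$|\sin(iy-\zeta)|\ge Q$ and
$$
\frac{\cosh y-1}{|\sinh y|}\le1-e^{-|y|}\le1-e^{-|v|}+he^{-|v|}.
$$
Since $\int_0^\infty(1-e^{-v})dv/\sinh v=2L$, inequality (\ref{num1}) yields the
second point, with the constant $(2L+2.5)/2\pi<0.62$.

For the third point, let $\xi=\epsilon+ih$. By (\ref{V}),
$\Phi_V(2h)=S_1-S_2$, where
\begin{align*}
S_1&=\frac1{4\pi}\int_0^X\Phi\,(1-t^2)\Re\big(\cot(\xi-iy)+\cot(\xi+iy)\big)dy,\\
S_2&=\frac1\pi\int_0^X\Phi\,t\coth y\,\Re\frac{\sin^2\xi}{\sinh^2y+\sin^2\xi}\,dy.
\end{align*}
Now $\pi^{-1}\Re\cot(\xi-iy)$ is the Poisson kernel for the left side of the
strip $0<\Re\xi<\pi/2$. For $0<b<2$, the harmonic extension of $\cosh by-1$
therefore gives
$$
|S_1|\le\frac{[\Phi]_b}4\Big(\cosh bh\,\frac{\sin b(\pi/2-\epsilon)}{\sin(b\pi/2)}
-1+\frac{2\epsilon}\pi\Big).
$$
For $b=1$ the bracket is at most $\cosh h-1+0.079h^2\le0.58\sinh^2h$. For
$b=3/2$ it is at most $(1+0.186h^2)\cosh\frac32h-1+0.079h^2\le1.4\sinh^2h$. In
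both cases the last inequality holds between Taylor coefficients.

For $S_2$, note that $|\sinh^2y+\sin^2\xi|\ge Q\sinh(y+h)$ and that
$$
\frac{\sinh^2y}{\sinh(y+h)}\le Q+\tfrac12e^{-|v|}\tanh y .
$$
For $y\le h$ this follows from $\sinh(y+h)\ge e^{|v|}\sinh2y$. For $y\ge h$ it
follows from $\sinh^2y=\sinh(y+h)\sinh v+\sinh^2h$ and
$\sinh(y+h)\ge e^v\sinh2h$. Using $t\le(h+\max(v,0))/X$, (\ref{num1}) and
$\int_0^\infty ve^{-v}dv/\sinh v=\pi^2/12$, we obtain
$$
|S_2|\le1.02\sinh^2h\,\Big(2\E(\Phi)+\frac{5+\pi^2/12}{\pi X}[\Phi]_2\Big).
$$
We conclude by dividing by $\cosh2h-1=2\sinh^2h$.
\end{proof}

\begin{pr}\label{contr}
If $N\in\W_0$, then $M=T_0N\in\W_0$, $\|M\|\le0.14\|N\|$, and
$|M|\le0.66\|N\||\sin\zeta|$ over $W$. Over $[1,2]$,
$$
|M_\ev|\le0.033\|N\|\sin^2\zeta,\quad|M_\od|\le0.041\|N\||\sin2\zeta|,\quad
|M|\le0.09\|N\|\sin\zeta .
$$
\end{pr}

\begin{proof}
The series defining $M$ converge uniformly over $\Omega$, and Lemma \ref{plana}
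applies with $\Phi=\Phi_N$. Unfolding these series on the horizontal sides gives
$$
\int_{h=X}|M+C_N||d\zeta|\le\frac\tau2\int_{-1}^1(1+v^2)|u(iv)|\frac{dv}{|v|}
=\frac\tau2\langle N\rangle,
$$
so that
\begin{equation}\label{dm}
\sum_{m\neq0}\varpi_m|d_m|\le10^{-6}\langle N\rangle\le5\cdot10^{-4}\|N\| .
\end{equation}
By Lemma \ref{Vest}, (\ref{compare}) and (\ref{24}), we have
$\|V\|\le0.1384[\Phi]_1$. It remains to add the contribution of $\sum d_me_m$ to
the bounds for $V$. We use Lemma \ref{em}, $e^h<35.2$,
$|(e_m)_\ev|\le2m^2\sin^2\zeta$ and $|(e_m)_\od|\le|m\sin2\zeta|$. The last
inequality of the statement follows from the two before it.
\end{proof}

The operator $T_0$ is thus bounded on $\W$, and its values at $1$ and $2$ show
that $T_0^2\W\subset\W_0$. Hence $R_z=(1-zT_0)^{-1}$ exists on $\W$ and is
holomorphic in $z$. Put $N_m=R_ze_m$ and $N_*(\rho)=1+\frac z2(\rho-2)$. A direct
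computation gives
\begin{equation}\label{res}
\Delta N_*(r)-z\Lambda N_*(r)=\frac{z(1-z)}2\,r\Big(\frac{r-1}{r+1}\Big)^2 .
\end{equation}
The function $u$ associated with $N_*$ is $(1-z)(1+r)^{-2}+\frac z2(1+r)^{-1}$.
For $\Re r\ge0$ it satisfies
\begin{equation}\label{ustar}
|u(0)|\le2.5,\qquad|u(r)|\le5.5,\qquad|u(r)-u(0)|\le(2|1-z|+1.5)|r| .
\end{equation}

\begin{co}\label{Nm}
For $m\ne0$, the quotient $|N_m/\sin\zeta|$ is at most $(2e^h+7.7)\varpi_m$ over
$W$ and at most $3.1\varpi_m$ over $[1,2]$. If $|z|\ge2.9$, then
$|(N_0-N_*)/\sin\zeta|$ is at most $0.18|1-z|$ over $W$ and at most $0.024|1-z|$
over $[1,2]$.
\end{co}

\begin{proof}
For $m\ne0$, sum the Neumann series, using $1-0.14|z|\ge0.58$. Next,
$N_0-N_*=R_zU$ with $U=1+zT_0N_*-N_*$, and $U(1)=U(2)=0$. By (\ref{res}), Lemma
\ref{plana} applies to $U$ with $\Phi=2z(1-z)\sin^2(y/\tau)$, and
$[\Phi]_1\le0.147|1-z|$. By (\ref{ustar}), $U$ stays within $110$ of a constant
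on the horizontal sides, so $\sum\varpi_m|d_m|\le2\cdot10^{-4}$. Now
$R_zU=R_zV+\sum d_mN_m$. The quotient $|R_zV/\sin\zeta|$ is at most
$0.66[\Phi]_1/0.58$ over $W$ and at most $0.09[\Phi]_1/0.58$ over $[1,2]$. Since
$|1-z|\ge1.9$, the result follows.
\end{proof}

\section{The linear system for the Fourier coefficients}

By (\ref{split}), we have $G=R_zE_x+\sum c_nN_n$ in $\W$. In this section, we
insert this into Proposition \ref{eqs} and estimate the coefficients of the
resulting system.

\begin{lemma}\label{zero}
We have $|J(N_n)|\le16\varpi_n$ for $n\ne0$, and $|J(N_0)|\ge0.1|1-z|$ for
$|z|\ge2.9$. The function $z\mapsto J(N_0)$ has exactly one zero in $|z|<2.9$,
counted with multiplicity.
\end{lemma}

\begin{proof}
With $v=\log_2\rho$, inequality (\ref{kappa}) gives
$$
|\omega(\rho)|\le\frac1{\rho(\rho-1)}+\frac{3(\rho-1)}{\rho(2-\rho)}+4
\le\frac1{Lv}+\frac3{4L(1-v)}+4 .
$$
Therefore
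$\int_1^2|\omega|\sin\zeta\,d\rho/\rho\le\frac74\int_0^\pi\frac{\sin v}vdv+\frac{8L}\pi<5.01$,
and Corollary \ref{Nm} gives the first claim. By (\ref{Jid}) and (\ref{res}),
$$
J(N_*)=(z-1)\Big(L\sigma+\frac z2\beta_z(j)\Big),\qquad
j(a)=\int_0^1\frac{(1-v)^2\,dv}{(1+v)^2(1-av)} .
$$
The function $j$ increases from $3-4L$ to $1-L$. By (\ref{mono}), the second
factor of $J(N_*)$ has modulus at least
$$
L-3\Big(\frac L3-\frac{j(0)}2\Big)-\frac32\big(j(1)-j(0)\big)=7.5-10.5L>0.221 .
$$
For $|z|\ge2.9$ we have $|J(N_0-N_*)|\le0.121|1-z|$. This gives the second
claim, and Rouch\'e's theorem gives the third.
\end{proof}

\begin{lemma}\label{small}
Let $N\in\W_0$ satisfy $|N|\le(a_1+a_2e^h)|\sin\zeta|$, with $a_1,a_2\geq0$. Then
$$
|I_m(KN;A)|\le(0.33a_1+1.3a_2)\,q^{2|m|}.
$$
Moreover $|I_m(KN_*;A)|\le(0.088|1-z|+0.071)\,q^{2|m|}$.
\end{lemma}

\begin{proof}
Formula (\ref{beta}) and its derivative at $w=2$ show that
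$$
|I_m(1;A)|\le10^{-4}q^{2|m|},\qquad|I_m(\log_2\rho;A)|\le10^{-3}q^{2|m|}.
$$
For the other terms we use Hankel's formula
$$
I_m(H;A)=\frac{1}{2i\sin\pi s}\int_{\mathcal C}H(\rho)\rho^{-2}(A-\rho)^{s-1}d\rho .
$$
Here $\mathcal C$ runs upwards in $\Re\rho\le1$ and is symmetric about the real
axis, and $H$ is holomorphic and $O(1/|\rho|)$ to its right. If $\mathcal C$
passes through $1$, we require $H=O(|\rho-1|)$ there. On $\mathcal C$ we have
$|A-\rho|\ge|1-\rho|$ and $|\arg(A-\rho)|\le|\arg(1-\rho)|$. Write the latter as
$\pi/2-\alpha$. Pairing conjugate points, we get
\begin{equation}\label{hankel}
|I_m(H;A)|\le1.001\,q^{2|m|}\int_{\mathcal C\cap\{\Im\rho>0\}}
\max\big(|H(\rho)|,|H(\bar\rho)|\big)\frac{e^{-\tau\alpha}+q^2}{|\rho|^2|1-\rho|}|d\rho| .
\end{equation}

First take the line $\rho=\frac12\pm\frac i2\cot\alpha$, on which
$|\rho|^{-4}|d\rho|=8\sin^2\alpha\,d\alpha$. Since $16/\tau^3<0.0215$,
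\begin{equation}\label{line}
|H|\le1/|\rho|\ \mbox{ over }\Re\rho\ge\tfrac12
\quad\Longrightarrow\quad|I_m(H;A)|\le0.022\,q^{2|m|}.
\end{equation}
With (\ref{ustar}), which also gives $|C_{N_*}|\le20$, this proves the claim on
$N_*$.

We turn to $N$. For $j\ge1$ and $\Re\rho\ge1/2$, the point $r=2^{-j}/\rho$ lies
in the disc $|r-\frac12|\le\frac12$. At the point $1+r$ we then have
$h\le\frac\tau2\arcsin\frac13<1.541$ and
$|\sin\zeta|\le\frac\tau2|r|\sinh h/h$. Thus $|u(r)|\le(6.6a_1+30.7a_2)|r|$, and
(\ref{line}) applies to the sum of the terms $j\ge1$ of $KN$. Also
$|C_N|\le\frac\tau2(a_1+a_2)$.

For the remaining term $H(\rho)=u(1/\rho)$, let $\mathcal C$ be the curve on
which $1+1/\rho\in\partial W$. Its upper half consists of the points
$e^{2i\alpha}$ and $i\cot\alpha$, $0<\alpha\le\pi/4$, and in both cases
$h=\tau\alpha/2$ at the point $1+1/\rho$. The measure
$|d\rho|/(|1+\rho|^2|1-\rho|)$, added over these two pieces, is
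$$
\Big(\frac1{4\cos^2\alpha\sin\alpha}+\sin\alpha\Big)d\alpha
\le\Big(\frac1{4\alpha}+\frac{3\alpha}2\Big)d\alpha .
$$
So (\ref{hankel}) bounds $q^{-2|m|}|I_m(H;A)|$ by
$$
1.02\int_0^{X/2}(a_1+a_2e^h)e^{-2h}\sinh h\,\Big(\frac1{4h}+\frac{6h}{\tau^2}\Big)dh
\le0.18a_1+0.62a_2 .
$$
Here the two integrals are at most $\frac{\ln3}8+\frac8{3\tau^2}$ and
$\frac{1+\ln X}8+\frac{3\pi^2}{128}$. Adding the three contributions finishes
the proof.
\end{proof}

In particular $N\mapsto q^{-2|m|}I_m(KN;A)$ is bounded on $\W$, uniformly in $m$
and $A$. By (\ref{beta}), the function $\rho^{-i\tau m}$ contributes
$\Theta\gamma_mc_{-m}$ to the equation for $c_m$, where
$$
\Theta=\frac{\mu(z)}\sigma,\qquad
\mu(z)=\frac{z\,\beta_z\big((1+a)^{-2}\big)}{2\pi\sqrt{1+\tau^2}},\qquad
\gamma_m=\frac{\sqrt{1+\tau^2}}{im(1+i\tau m)} .
$$
Note that $\gamma_{-m}=\bar\gamma_m$, that $|\gamma_m|\le0.252$ for $|m|\ge2$,
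and that
$$
\gamma_1=-e^{2i\varphi_0},\qquad\varphi_0=\tfrac12\arctan(1/\tau)=0.05493\ldots
$$
Proposition \ref{eqs} now reads $\A(z)c=b(z,x)$, with $\A=\A_0-\RR$. The row $0$
of $\RR$ is zero and, for $m\neq0$,
\begin{gather*}
(\A_0c)_0=\sum_nJ(N_n)c_n,\qquad(\A_0c)_m=c_m-\Theta\gamma_mc_{-m},\\
\RR_{mn}=\frac z{L\sigma}\beta_z\big(I_m(e_n+zKN_n;1+a)\big)-\Theta\gamma_m\delta_{n,-m},\\
b_0=\int_1^\infty\Delta E_x\Big(\frac\sigma r-\kappa\Big)\frac{dr}{r^2}
-\sigma\int_1^2E_x\frac{d\rho}\rho-J(R_zE_x),\\
b_m=\frac z{L\sigma}\beta_z\big(I_m(E_x+zKR_zE_x;1+a)\big).
\end{gather*}
These expressions make sense for all $|z|<3$. We work in the space of sequences
with norm $|c_0|+|c|_*$, where $|c|_*=\sum_{m\ne0}\varpi_m|c_m|$.

\begin{pr}\label{R}
For $|z|<3$, the operators $\A_0-1$ and $\RR$ are compact and holomorphic in $z$.
Let $\nu=|z|/(L(1-|z|/3))$. For $m,n\ne0$,
$$
|\RR_{mn}|\le\nu\big(\Gamma_{mn}+16\varpi_nq^{2|m|}\big),
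$$
where $\sum_m\varpi_m\Gamma_{mn}$ is at most $4.7\cdot10^{-5}\varpi_n$, and at
most $1.4\cdot10^{-6}$ if $n=\pm1$. If $|z|\ge2.9$, then
$|\RR_{m0}|\le0.6\,\nu|1-z|q^{2|m|}$.
\end{pr}

\begin{proof}
Let $l=m+n$. Recall that $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ and
$|\Gamma(2+iy)|^2=(1+y^2)\pi y/\sinh\pi y$. If $l\ne0$, formula (\ref{beta})
shows that $|I_m(\rho^{i\tau n};A)|$ is at most
$$
\Gamma_{mn}=|m|^{-1/2}|l|^{3/2}q^{2(|m|+|l|-|n|)} .
$$
The exponent of $q$ in $\varpi_m\Gamma_{mn}/\varpi_n$ is $2|l|-(|n|-|m|)/2$. It
is at least $3|l|/2$, and at least $2|l|$ when $n=\pm1$, which gives the two
sums. The other terms are bounded by Lemma \ref{small} and Corollary \ref{Nm}.
Finally, the entries are holomorphic in $z$, and the rows $|m|>m_0$ form an
operator whose norm tends to $0$ as $m_0\to\infty$, locally uniformly in $z$.
\end{proof}

\section{Location of the poles}

In this section, we find the poles of $\A(z)^{-1}$ in $|z|\le2.97$. We use the
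following results of Gohberg and Sigal \cite{gs}. Let $\A(z)$ be holomorphic
near a closed disc, with $\A(z)-1$ compact, and invertible on the boundary. Then
$\A(z)^{-1}$ is meromorphic in the disc. Each pole has a positive integer
multiplicity, which in finite dimension is the order of the zero of $\det\A$.
The sum of the multiplicities is unchanged by a continuous deformation that
preserves the hypotheses. A pole $z_1$ of multiplicity one is simple, and its
residue has rank one and range $\ker\A(z_1)$.

\begin{lemma}\label{mu}
The function $\sigma-\mu$ has a single zero $z_*$ in $|z|<3$. This zero is
simple, $2.941>z_*-0.004>2.936$, and $|\sigma-\mu|\ge|z-z_*|/4$. If $z$ is real
and $|\sigma-\mu|\le10^{-3}$, then $2.937<z<2.949$. Moreover
$|1+\Theta|\ge3/4$, and $|\Theta|\le2.22$ for $|z|\le2.97$.
\end{lemma}

\begin{proof}
Let $g=(1+a)^{-2}$. We have $|\beta_z(g)|\le7/4$ by (\ref{mono}). Since
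$\mathbb E(Y_n-Y_{n-1})=(3/7)^n$, formula (\ref{defb}) gives
$|\partial_z\beta_z(g)|\le\frac23\sum n(3/7)^n=7/8$. Hence $|\mu'|\le1/12$, and
$\sigma-\mu$ changes by at least $|z-z'|/4$ between any two points $z,z'$.

By (\ref{self}),
$$
\beta_z(a)=\frac z{7-z},\qquad\beta_z(a^2)=\frac{z(7+z)}{(7-z)(15-z)},\qquad
\beta_z(g)=\frac{3\sigma}4+\beta_z(\tilde g),
$$
where $\tilde g=(2+a)^{-2}+z(3+a)^{-2}$. At $z=2.94$, the measure $\beta_z$ has
mean $0.72413\ldots$ and variance $0.07246\ldots$, and
$0.071\le\tilde g''/2\le0.297$ over $[0,1]$. Taylor's formula at the mean gives
$0.3668<\beta_z(g)<0.3833$, so that
$$
0.0188<\mu(2.94)<0.0197,\qquad0.0003<(\sigma-\mu)(2.94)<0.0012 .
$$
On the real axis $\sigma-\mu$ has slope at most $-1/4$, and the assertions about
this function follow. Next, $\mu$ extends continuously to $3$, $\mu(3)>0$,
$\Re\sigma>0$ and $|\Theta-\mu(3)/\sigma|\le1/4$. Thus $\Re\Theta\ge-1/4$.
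Lastly, $\Theta$ has non-negative Taylor coefficients and
$\Theta(2.97)\le100(0.0197+0.03/12)=2.22$.
\end{proof}

\begin{pr}\label{poles}
The function $\A(z)^{-1}$ has exactly two poles $z_0,z_1$ in $|z|\le2.97$, both
of multiplicity one. We have $|z_0|<2.9$, while $z_1$ is real,
$2.937<z_1<2.949$, and $|\sigma-\mu|\le10^{-3}$ at $z_1$.
\end{pr}

\begin{proof}
The operator $\A_0$ is block triangular, with diagonal blocks indexed by $\{0\}$
and $\{m,-m\}$. For $|z|\le2.97$ and $|m|\ge2$ we have
$|\Theta\gamma_m|\le0.56$, so these blocks have inverses of norm less than
$2.3$. The poles of $\A_0^{-1}$ are thus the zeros of $J(N_0)(1-\Theta^2)$, with
the same multiplicities. By Lemmas \ref{zero} and \ref{mu} there are two of
them: one in $|z|<2.9$, and $z_*\in\,]2.94,2.945[$.

Let $2.9\le|z|\le2.97$ and $0\le v\le1$, and suppose that $\A_0c=v\RR c$ with
$c\ne0$. Row $0$ and Lemma \ref{zero} give $|c_0|\le160|c|_*/|1-z|$. Hence
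$|c|_*>0$ and, by Proposition \ref{R} and (\ref{weights}),
\begin{equation}\label{pert}
|\A_0c|_*\le\nu\big(4.7\cdot10^{-5}+112\cdot1.35\cdot10^{-6}\big)|c|_*
\le\frac{10^{-3}}{1-|z|/3}|c|_*\le\frac{|c|_*}{10}.
\end{equation}
The block $\{1,-1\}$ is $1-\Theta S$, where $S$ is an isometric involution. If
$|z-z_*|\ge0.02$, its inverse has norm at most
$$
\frac1{|1-\Theta|}+\frac1{|1+\Theta|}
\le\frac{4(0.02+|z-z_*|/3)}{|z-z_*|}+\frac43\le\frac{20}3,
$$
which contradicts (\ref{pert}). By the Fredholm alternative, $\A_0-v\RR$ is
therefore invertible on the circles $|z|=2.9$ and $|z|=2.97$. It follows that
$\A^{-1}$ has one pole $z_0$ inside the first circle and one pole $z_1$ between
the two, each of multiplicity one, and that $|z_1-z_*|<0.02$.

The involution $(c_m)\mapsto(\bar c_{-m})$ conjugates $\A(z)$ to $\A(\bar z)$,
so $z_1$ is real. Then $\Theta>0$, and $1-\Theta S$ multiplies norms by at least
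$|1-\Theta|$. Now (\ref{pert}) forces $|1-\Theta|\le10^{-3}/\sigma$, and Lemma
\ref{mu} locates $z_1$.
\end{proof}

\section{Non-vanishing of the residue and rate of convergence}

In this section, we show that the pole $z_1$ is present in (\ref{gen}), and we
deduce the main theorem. The argument rests on the signs of the even and odd
parts of $\omega$ and of the null vector of $\A(z_1)$.

\begin{lemma}\label{omega}
Let $z=z_1$. Then $\omega>0$, and $\omega(2/\rho)\ge\omega(\rho)$ for
$1<\rho<\sqrt2$.
\end{lemma}

\begin{proof}
As $\beta_z$ is a probability measure, $\kappa(r)\ge1/r$, so
$\omega\ge\frac14-2\sigma>0$. Put $A=1+a$ and $b=1-a$. By (\ref{kappa}),
$\omega=\beta_z(\omega_a)-\sigma-\sigma/(4\rho^2)$, where
$$
\omega_a(\rho)=\frac1{4\rho(\rho-a/2)}+\frac z{4\rho(\rho-A/2)}
+\frac zA\Big(\frac1{A-a\rho}-\frac1\rho\Big).
$$
Let $\rho'=2/\rho$ and $v=3-\rho-\rho'>0$. Define
$$
\delta f=\frac{f(\rho')-f(\rho)}{\rho'-\rho}-\big(f(2)-f(1)\big).
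$$
For $f=1/(\rho(\rho-c))$ one finds $\delta f=v/(p(p+cv))$, with $p=(1-c)(2-c)$.
The first term of $\omega_a$ thus contributes at least $v/16$ to
$\delta\omega_a$. The other two contribute
$$
\frac{zv}b\Big(\frac4{(2+b)\big(b(2+b)+2Av\big)}-\frac{a^2}{b+aAv}\Big),
$$
which is non-negative because $a(2+b)\le2$. By (\ref{kappa}) again,
$$
\beta_z\big(\omega_a(2)-\omega_a(1)\big)
=\tfrac14\kappa(4)+\tfrac z4\kappa(3)-\tfrac12\kappa(2)=-\tfrac{3\sigma}{16}.
$$
Consequently
$$
\frac{\omega(\rho')-\omega(\rho)}{\rho'-\rho}
\ge\frac v{16}-\frac{3\sigma}{16}+\frac{\sigma(3-v)}{16}=\frac{(1-\sigma)v}{16}>0.\qedhere
$$
\end{proof}

When $\Theta=1$, the kernel of the block $\{1,-1\}$ corresponds to the function
$$
P=\frac{e^{i\varphi_0}e_1-e^{-i\varphi_0}e_{-1}}{2i}
=\cos\varphi_0\sin2\zeta-2\sin\varphi_0\sin^2\zeta .
$$

\begin{lemma}\label{P}
We have $\|T_0P\|\le0.07$, and $|(T_0P)_\ev|\le0.0207\sin^2\zeta$ over $[1,2]$.
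\end{lemma}

\begin{proof}
Here $\Phi=\Phi_P$ is the elementary function
$$
\Phi(y)=-2\cosh y\,\sin(\chi(y)-\varphi_0)-2\sin\varphi_0,\qquad0\le y\le X .
$$
Numerical evaluation gives $[\Phi]_{3/2}\approx0.211$ (attained near $y=3.6$),
$[\Phi]_2\approx0.052$ (attained near $y=2.1$) and $\E(\Phi)\approx0.0190$. For
the reader's convenience, we list some values of the three functions involved.
$$
\begin{array}{c|cccccccc}
y&0&1&2&3&4&5&6&7\\\hline
|\Phi|/(\cosh\frac32y-1)&.049&.082&.150&.202&.206&.162&.086&.010\\
|\Phi|/(\cosh2y-1)&.028&.040&.052&.044&.028&.013&.004&.000\\
10|\Phi|\,t\cosh y/\sinh^3y&.061&.117&.241&.306&.263&.164&.067&.006
\end{array}
$$
We only need the weaker bounds
\begin{equation}\label{num2}
[\Phi]_{3/2}\le0.23,\qquad[\Phi]_2\le0.06,\qquad\E(\Phi)\le0.02 .
\end{equation}
By Lemma \ref{em}, $[\Phi]_1\le2.25$ and $\langle P\rangle\le340$. Write
$T_0P=V+\sum d_me_m$. Lemma \ref{Vest} and (\ref{24}) give
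$[\Phi_V]_1\le0.069$, $\langle V\rangle/500\le0.067$ and
$|V_\ev|\le0.02\sin^2\zeta$. By (\ref{dm}),
$\sum\varpi_m|d_m|\le3.4\cdot10^{-4}$. Both claims follow.
\end{proof}

\begin{pr}\label{nonzero}
If $\A(z_1)c=0$ and $c\ne0$, then $c_0\ne0$.
\end{pr}

\begin{proof}
Suppose that $c_0=0$. The kernel has dimension one, so we may assume
$c_{-m}=\bar c_m$. At $z=z_1$ we have $\nu\le251$, $|\Theta-1|\le0.06$ and
$1-0.14z\geq0.587$. Let $c'=\sum_{|m|\ge2}\varpi_m|c_m|$. By Proposition
\ref{R}, the rows $|m|\ge2$ give
$$
0.73\,c'\le251\big(16\cdot3.9\cdot10^{-8}(2|c_1|+c')
+1.4\cdot10^{-6}\cdot2|c_1|+4.7\cdot10^{-5}c'\big).
$$
Hence $c_1\ne0$. We normalize so that $c_1=e^{i\varphi}/(2i)$ with
$|\varphi-\varphi_0|\le\pi/2$, and then $c'\le0.0008$. The rows $\pm1$ give
$$
2\sqrt\Theta\,|\sin(\varphi-\varphi_0)|\le|e^{2i(\varphi-\varphi_0)}-\Theta|
\le251\big(32q^2(1+c')+1.5\cdot10^{-6}\big)\le0.0057,
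$$
so $|\varphi-\varphi_0|\le0.003$. The function $N=\sum c_mN_m$, which is real
over $[1,2]$, can therefore be written
$$
N=P+zT_0P+z^2T_0R_zT_0P+\sum_{m\ne0}\delta_m(e_m+zT_0N_m),\qquad
\sum_{m\neq0}\varpi_m|\delta_m|\le0.004 .
$$
By Proposition \ref{contr} and Lemma \ref{P},
\begin{align*}
\frac{N_\ev}{\sin^2\zeta}&\le-2\sin\varphi_0+0.0207z+\frac{0.033\cdot0.07z^2}{0.587}
+0.004\Big(2+\frac{0.033\cdot2.25z}{0.587}\Big)\\
&\le-0.1098+0.0611+0.0343+0.0095<0,\\
\frac{N_\od}{\sin2\zeta}&\ge\cos\varphi_0-0.004-\frac{0.041\cdot2.25\cdot1.004z}{0.587}>0 .
\end{align*}
Lemma \ref{omega} now shows that
$$
J(N)=\int_1^2N_\ev\,\omega\,\frac{d\rho}\rho
+\int_1^{\sqrt2}N_\od(\rho)\big(\omega(\rho)-\omega(2/\rho)\big)\frac{d\rho}\rho<0 .
$$
But row $0$ of the system states that $J(N)=0$.
\end{proof}

We can now prove the result announced in the introduction.

\begin{thm}\label{main}
There are a real number $\theta$, with $0.339<\theta<0.341$, and continuous real
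functions $f_\infty$ and $\eta\not\equiv0$ over $]0,1]$, both
$O(1+|\ln x|)$, such that
$$
f_n(x)=f_\infty(x)+\theta^n\eta(x)+O\big(0.337^n(1+|\ln x|)\big)
$$
uniformly in $n$ and $x$. With $g_\infty(x)=1-\int_0^xf_\infty$ and
$\psi(x)=-\int_0^x\eta$, we have
$$
g_n=g_\infty+\theta^n\psi+O(0.337^n)
$$
uniformly over $[0,1]$. Moreover $B_2(\eta)=\theta\eta$, $F(\psi)=\theta\psi$,
and
$$
\lim_{n\to\infty}\frac{\|g_n-g_\infty\|_\infty}{\theta^n}=\|\psi\|_\infty>0,\qquad
\lim_{n\to\infty}\frac{\|g_n'-g_\infty'\|_1}{\theta^n}=\|\eta\|_1>0 .
$$
\end{thm}

\begin{proof}
We first examine $b(z,x)$. The map $x\mapsto E_x$ is continuous from $[0,1]$ to
$\W$. The function $\sigma/r-\kappa(r)+z/(3r)$ is integrable over $]1,\infty[$,
and
\begin{gather*}
\frac{\Delta E_x(r)}{r^2}=\frac4{(1+(2r-1)x)^2}-\frac1{(1+(r-1)x)^2},\\
I_m(E_x;1+a)=\Gamma(s)\Gamma(2-s)\,x^{-s}(1+ax)^{s-2}.
\end{gather*}
With Lemma \ref{small}, this shows that $b(z,x)$ is holomorphic in $z$,
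continuous in $x\in\,]0,1]$, and of norm $O(1+|\ln x|)$ uniformly for
$|z|\le2.97$. It also shows that, up to a vector which converges in norm as
$x\to0$,
\begin{equation}\label{asym}
b_0=z\ln x,\qquad
b_m=\frac z{L\sigma}\Gamma(i\tau m)\Gamma(2-i\tau m)\,x^{-i\tau m}\quad(m\ne0).
\end{equation}

For small $z$ we have $c=\A(z)^{-1}b(z,x)$. By (\ref{gen}) and Proposition
\ref{poles}, the series $\sum z^nf_n(x)$ continues meromorphically to
$|z|\le2.97$, with at most simple poles at $z_0$ and $z_1$. Here $z_0\neq0$,
since $\A(0)$ is invertible. Put $\theta=1/z_1$. Cauchy's formula on $|z|=2.97$
gives
$$
f_n(x)=z_0^{-n}f_\infty(x)+\theta^n\eta(x)+O\big(2.97^{-n}(1+|\ln x|)\big),
$$
with $f_\infty$ and $\eta$ continuous and $O(1+|\ln x|)$. Since $\int_0^1f_n=1$
for all $n$, we must have $z_0=1$. Both functions are then real.

The residue of $\A^{-1}$ at $z_1$ has the form $b\mapsto\ell(b)c^*$, where $c^*$
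spans $\ker\A(z_1)$ and $\ell(b)=\sum\ell_mb_m$ is a non-zero bounded
functional. Therefore
$$
\eta(x)=-\theta(1-z_1/2)\,c_0^*\,\ell(b(z_1,x)),
$$
and $c_0^*\ne0$ by Proposition \ref{nonzero}. Suppose that $\eta\equiv0$. Letting
$x\to0$ in (\ref{asym}) gives first $\ell_0=0$. The other terms then form a
periodic function of $\log_2x$ which has a limit, and is thus constant. So every
$\ell_m$ vanishes, a contradiction.

The expansion of $g_n$ follows by integration. Finally, $B_2$ is continuous on
$L^1([0,1])$ and $F$ is continuous on $C([0,1])$. Hence they fix $f_\infty$ and
$g_\infty$, and the two eigenvalue equations follow by passing to the limit in
$\theta^{-n}(f_n-f_\infty)$ and $\theta^{-n}(g_n-g_\infty)$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} shows that the rate of convergence in Brent's model is a real
eigenvalue slightly larger than $1/3$. By Lemma \ref{mu} and Proposition
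\ref{poles}, it lies within $5\cdot10^{-4}$ of the root $\lambda=1/z_*$ of
$$
\lambda=\frac13+\frac{\beta_{1/\lambda}\big((1+a)^{-2}\big)}{2\pi\sqrt{1+\tau^2}},
$$
which is numerically about $0.3398$. We do not dispute that
$0.1735\pm0.0884i$ approximate eigenvalues of $B_2$, but they do not govern the
convergence. The oscillating terms in (\ref{asym}) carry the factor
$|\Gamma(i\tau)\Gamma(2-i\tau)|\approx2.5\cdot10^{-11}$, which probably explains
why $\theta$ was not seen in the computations.

The blocks $\{m,-m\}$ with $|m|\ge2$ suggest that $\theta$ is the first of
infinitely many eigenvalues accumulating at $1/3$, at distances of order
$m^{-2}$. We have not proved this.

\end{document}
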